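# Invariance of Hamiltonian simplex DGAs by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof that the Hamiltonian simplex DGA of Ekholm and Oancea is an invariant of a Weinstein pair and is functorial under cobordisms. Continuation maps and their homotopies are obtained by filling cycles in spaces of Floer data. These cycles bound because a connected non-compact manifold has no top homology. No abstract perturbations are used. Assuming a perturbation scheme for symplectic field theory, as the original paper does, the same argument identifies the DGA with the non-equivariant contact homology algebra.

## 1. Introduction

Let $X$ be a Weinstein manifold with Liouville form $\lambda$, and let $L\subset X$ be a Lagrangian with $\lambda|_L=0$. At infinity the pair is the cone over a contact manifold $(Y,\alpha)$ and a Legendrian $\Lambda$, with $\lambda=r\alpha$. As in Ekholm and Oancea [EO], we assume that $\alpha$ is nondegenerate, that the pair is relatively spin, and that $\pi_1(X)$, $c_1(X)$ and the Maslov class vanish. Coefficients are rational.

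The Hamiltonian simplex DGA $\mathcal{SC}^+(X,L)$ of [EO] is generated by high energy Hamiltonian chords and orbits. Orbits are graded central, and chords do not commute. The word length $n$ part of the differential $d$ counts Floer disks and spheres with one positive and $n$ negative punctures. The $1$-form in the Floer equation varies over an $(n-1)$-simplex. Near the $j$th face it is very small on a long neck above the $j$th puncture. Finally, one takes a direct limit over the slope of the Hamiltonian. The orbits generate a subalgebra $\mathcal{SC}^+(X)$, and the quotient by the orbits is $\mathcal{SC}^+(L)$.

We reprove the two main results of [EO].

**Theorem 1.1.** *We have $d^2=0$, and the homotopy type of $\mathcal{SC}^+(X,L)$ depends only on $(X,L)$, up to Weinstein homotopy. If $(X_1,L_1)$ is obtained from $(X_0,L_0)$ by attaching a Weinstein cobordism, there is a DGA map*
$$\Phi\colon \mathcal{SC}^+(X_1,L_1)\to\mathcal{SC}^+(X_0,L_0)$$
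*whose homotopy class is unchanged by Weinstein homotopies of the cobordism.*

A homotopy of maps $A\to B$ is a DGA map $A\to\mathbb Q[t,dt]\otimes B$. We realize direct limits as mapping telescopes, an option allowed in [EO, §5.3]. The telescope maps quasi-isomorphically to the ordinary limit.

Let $\mathcal A(Y,\Lambda)$ be the non-equivariant contact homology DGA, anchored in $(X,L)$.

**Theorem 1.2.** *Assume the perturbation scheme of Hypothesis 6.1. Counting curves whose Hamiltonian term is switched off near the positive puncture gives a quasi-isomorphism of DGAs*
$$\Psi\colon\mathcal A(Y,\Lambda)\to\mathcal{SC}^+(X,L).$$
*It induces quasi-isomorphisms $\mathcal A(Y)\to\mathcal{SC}^+(X)$ and $\mathcal A(\Lambda)\to\mathcal{SC}^+(L)$.*

**Remark 1.3.** Theorem 1.1 uses only classical Floer theory. Theorem 1.2 is conditional, here as in [EO, Remark 1.3], since the definition of $\mathcal A(Y,\Lambda)$ already requires a perturbation scheme. We spell out what we assume, including compactness and gluing for these curves, and we do not prove it.

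The main difficulty in [EO] is the homotopy of cobordism maps. In a one-parameter family, an exceptional curve can be attached to several punctures of another curve at the same instant. In [EO, §5.4] this is handled by abstract perturbations that order the punctures in time, followed by homotopies between orderings. The authors describe that argument as a proof strategy.

Our proof has no common time parameter. Each component of a broken curve moves in its own family of Floer data, so transversality passes to products. The variable $t$ of a homotopy is formal. We solve the equation for a morphism one type of domain at a time. Each obstruction lies in the homology of a moduli space of domains, in degree at least its dimension. Only three of these spaces are compact, and for them the obstruction cancels. One induction (Theorem 5.2) thus gives continuation maps, their homotopies and all higher homotopies. It also replaces the compatible families of superharmonic functions and interpolation forms of [EO].

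We end with the sources of the ideas used. The DGA and its simplex parameter are due to [EO], and the pinching of coproducts to Seidel [S1]. Cubical chains of broken Floer data appear in Abouzaid, Groman and Varolgunes [AGV]. Mazuir [Mz] proved that $A_\infty$ continuation morphisms in Morse theory form a contractible Kan complex, which is the model for Theorem 5.2. Our induction is the usual lifting argument for cofibrant operads; see [Ma]. Simplices as an operadic suspension occur in [AK], and the trees of Section 6 are those of Boardman and Vogt [BV]. The cobordism map follows Viterbo [V] and Abouzaid and Seidel [AS]. The linear case of Theorem 1.2 for orbits is due to Bourgeois and Oancea [BO1]. Related Floer operations are constructed in [BES, CO].

## 2. Floer data, necks, and weights

In this section we define a space of Floer data for each type of domain. We compute its homotopy type relative to the pinched data.

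### 2.1. Domains

A *type* $\tau$ describes a disk or a sphere with one positive puncture, the *input*, and $n=m+k\ge1$ negative punctures, the *outputs*. There are $m$ ordered boundary outputs and $k$ labelled interior outputs. The input of a disk lies on the boundary. Put
$$N_\tau=2m+3k-2\quad\text{for disks},\qquad N_\tau=3k-3\quad\text{for spheres}.$$
This number is additive under gluing. It vanishes for the strip and the cylinder, and is positive for all other types, which we call *stable*.

Let $\mathcal E_\tau$ be the space of configurations of disjoint round disks and half-disks in the unit half-disk, or in the unit disk for sphere types. A configuration determines a domain $S$, the upper half-plane or the plane punctured at the centers. The small disks are its negative ends, and $|z|\ge1$ is its positive end. Polar coordinates, measured from a fixed direction, give coordinates $s+it$ on the ends.

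One may allow arbitrary cylindrical ends, as in [EO], by recording a homotopy class of paths from each asymptotic marker to the standard one. This replaces $\mathcal E_\tau$ by a homotopy equivalent space and does not affect Sections 2–5.

For the strip and the cylinder, $\mathcal E_\tau$ is contractible. For stable $\tau$ it is homotopy equivalent to the space $\mathcal D_\tau$ of configurations of centers modulo translation and dilation. This is a connected manifold of dimension $N_\tau-n$. It is compact only for three *basic* types:

- the disk with one interior output, where it is a point;
- the disk with two boundary outputs, where it is a point;
- the sphere with two outputs, where it is a circle.

We write $\overline{\mathcal D}_\tau$ for its compactification by broken domains [K].

### 2.2. Floer data

The action of a chord or orbit $x$ is $\mathfrak a(x)=\int x^*\lambda-\int H_t(x)\,dt$. A *Floer pair* $h=(H_t,J_t)$ has the following properties.

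- At infinity, $J_t$ is cylindrical and $H_t=ar+b$, where $a>0$ is not a Reeb period.
- There is an autonomous $\bar H>0$, linear at infinity, with $H_t\geq\bar H$ and $\sup(H_t-\bar H)<\min\bar H$.
- The pair is generic. Thus zero is not an action, chords and orbits of positive action are nondegenerate, no such orbit starts on $L$, and the Floer trajectories between them are regular.

Let $V(h)$ be the Floer complex spanned by the generators of positive action. The gradings are $\operatorname{CZ}-2$ for chords and $\operatorname{CZ}+\frac12\dim X-3$ for orbits. Put
$$A(h)=\operatorname{Sym}(V_{\rm orbits})\otimes T(V_{\rm chords}).$$
Write $h\prec h'$ if there is an autonomous $G>0$, linear at infinity, with $\sup(H_t-G)<0$ and $G\le H'_t$.

A *datum* from $h$ to $h'$ consists of $S\in\mathcal E_\tau$, a $1$-form $\beta$ on $S$, a function $F\colon S\times X\to\mathbb R$, and compatible almost complex structures $J_z$, $z\in S$. We require:

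1. We have $d\beta\le0$ and $\beta|_{\partial S}=0$, and $\beta=dt$ on the ends.
2. The pair $(F,J)$ equals $h$ on the positive end and $h'$ on the negative ends.
3. At infinity, $J_z$ is cylindrical and $F=a(z)r+b(z)$, with $d(a\beta)\le0$.
4. With $d_z$ denoting the derivative along $S$, either $d_z(F\beta)\equiv0$ or
$$\int_S\max_{x\in X}d_z(F\beta)<0. \tag{2.1}$$

These conditions are preserved by gluing, and they are convex in $F$ for fixed $\beta$. Let $\mathcal F_\tau$ be the space of data.

A datum is *bounded by $C$* if condition 3 holds from some radius less than $C$, and on $\{r\le C\}$ the following hold: the functions $F(z,\cdot)$ have $C^1$-norm less than $C$, and the metrics $\omega(\cdot,J_z\cdot)$ are within a factor less than $C$ of a fixed metric. Such data form the subspace $\mathcal F^C_\tau$.

### 2.3. Necks and weights

A *$\delta$-neck* is a holomorphically embedded cylinder or strip of length greater than $1/\delta$ which avoids the ends and separates the input from some outputs. We require that $|\beta|<\delta$ in its flat metric, and that the integral (2.1), taken over the part of $S$ below any slice of the neck, is less than $\delta$. Let $U_\delta$ be the open set of data having a $\delta$-neck, and let $\Delta$ be the closed $(n-1)$-simplex.

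**Lemma 2.1.** *There is a smooth map $w\colon\mathcal F_\tau\to\Delta$ such that, for small $\delta$, we have $w_j=0$ whenever the $j$th output lies below a $\delta$-neck.*

*Proof.* Let $\varphi_j$ be the infimum of $\int_\gamma(|\beta|+|dz|)$ over curves $\gamma$ outside the ends that separate the $j$th output from the input. It depends continuously on the datum. Given one such curve for each $j$, apply Stokes' theorem to the region between these curves and the positive end. Since $d\beta\le0$, we get $\sum\varphi_j\ge1$.

By the length–area inequality, a $\delta$-neck has a slice of Euclidean length at most $\sqrt{\pi\delta}$. Hence $\varphi_j\le\delta+\sqrt{\pi\delta}$ for the outputs below it. Take $w_j$ proportional to $\max(\varphi_j-\frac1{2n},0)$, and smooth the result. ∎

Any two such maps are linearly homotopic. Recording the domain and the weights gives
$$\pi\colon(\mathcal F_\tau,U_\delta)\to\mathcal E_\tau\times(\Delta,\partial\Delta).$$

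**Lemma 2.2.** *Suppose that $h\prec h'$, or that $h=h'$ and $n\ge2$. There are maps $\sigma_\delta$ in the opposite direction, bounded independently of $\delta$, with $\pi\sigma_\delta\simeq\mathrm{id}$. For each $C$ there is $C'$, and for each $\delta$ there is $\delta'$, such that the inclusion $(\mathcal F^C_\tau,U_{\delta'})\to(\mathcal F^{C'}_\tau,U_\delta)$ is homotopic to $\sigma_\delta\pi$.*

*Proof.* Take $G$ from the definition of $\prec$, or $G=\bar H$ if $h=h'$. For an output at $z_j$, let
$$\beta_j=\tfrac1{2\pi}\,d\arg(z-z_j)\quad\text{or}\quad\beta_j=\tfrac1{2\pi}\,d\arg\big((z-z_j)(z-\bar z_j)\big),$$
for spheres and disks respectively.

Define $\sigma_\delta(S,w)$ as follows. Outside the ends of $S$, put $\beta=\sum w_j\beta_j$ and $F=G$. Going up the positive end, cut off an exact form to reach $\beta=dt$, and then move $F$ linearly to $H_t$. Going down the $j$th negative end, cut off an exact form to reach $\beta=w_jdt$ and keep this for length $2/\delta$. Then raise $\beta$ to $dt$, and move $F$ linearly to $H'_t$. Let $J$ be fixed outside the ends, and interpolate it along with $F$. The new ends are what remains of the old ones.

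The integral (2.1) is at most $\sup(H_t-G)-(n-1)\min G$, which is negative. Its integrand is non-positive except in the old positive end. So this is a datum, and it has a $\delta$-neck above each output with $w_j=0$. Shrinking the ends and interpolating the weights linearly gives $\pi\sigma_\delta\simeq\mathrm{id}$.

Now start with any datum and deform it to its image under $\sigma_\delta\pi$ in three steps. First shrink its ends. Second, keeping $\beta$ fixed, move $F$ linearly and $J$ along geodesics in the space of compatible structures. Third, move $\beta$ linearly. All conditions on data persist, because the target function $F$ differs from $G$ only where both $1$-forms equal $dt$. The first two steps preserve $\delta'$-necks.

For the third step it suffices to show that $\sum w_j\beta_j$ is small on the middle of a $\delta'$-neck when $\delta'$ is small. Outputs below the neck have $w_j=0$. For the others, consider a sequence of necks whose lengths tend to infinity, doubling them if they are strips. Normalize each embedding $\phi$ affinely so that the annulus surrounds $0$ and $\phi(0)=1$. By normality of univalent maps, the embeddings converge to the exponential. Thus any point $p$ outside the annulus tends to $\infty$, and $d\log(\phi-p)\to0$ on compact sets. Hence $\phi^*\beta_j\to0$ on compact sets, as required. ∎

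## 3. Estimates for Floer solutions

In this section we collect the estimates that control compactness. A *solution* is a finite energy map $u\colon(S,\partial S)\to(X,L)$ with
$$(du-X_F\otimes\beta)^{0,1}=0,$$
whose outputs $y_j$ all have positive action. We denote its input by $x$.

**Lemma 3.1.** *Let $u$ be a solution for a datum bounded by $C$.*

*(a) We have $r\circ u\le C$.*

*(b) We have $E(u)+\sum\mathfrak a(y_j)\le\mathfrak a(x)$.*

*(c) The datum is not in $U_\delta$, for some $\delta>0$ depending only on $C$, $h$ and $h'$.*

*Proof.* Where the datum is linear, $\rho=\log r\circ u$ satisfies $d\rho\circ i=a\beta-u^*\alpha$. Therefore
$$\Delta\rho\;ds\wedge dt=u^*d\alpha-d(a\beta)\ge-d(a\beta)\ge0, \tag{3.1}$$
and $\rho$ satisfies the Neumann condition along $\partial S$. The maximum principle gives (a).

Stokes' theorem gives
$$E(u)=\mathfrak a(x)-\sum\mathfrak a(y_j)+\int_S d_z(F\beta)(z,u(z)),$$
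and (b) follows from (2.1).

By (b), a $\delta$-neck has a slice $\gamma$ on which $\partial_tu-\beta(\partial_t)X_F$ has $L^2$-norm $O(\sqrt\delta)$. By (a), $\int_\gamma(u^*\lambda-F\beta)=O(\sqrt\delta)$. Apply the energy identity to the part of $S$ below $\gamma$. The outputs there have total action $O(\sqrt\delta)$, which is impossible for small $\delta$. ∎

By (b), solutions can break only at chords and orbits of positive action, and for fixed $h,h'$ only finitely many types have solutions. The lemma holds for broken solutions with the same proof. Exactness excludes bubbling.

## 4. Chains of Floer data and curve counts

In this section we turn curve counting into a chain map and compute the homology of its source. We use the classical transversality, compactness and gluing theorems for compact families of Floer equations, with coherent orientations; see [S2, §§8–12] and [AS]. They say that a generic family has moduli spaces of the expected dimension, that the ends of one-dimensional spaces lie over the boundary of the family or are once broken, and that rigid solutions glue bijectively along long necks.

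### 4.1. Regular cubes

A *broken datum* is a tree of data with matching Floer pairs along the edges. It belongs to $U_\delta$ if one of its components does. A *$p$-cube* is a family of possibly broken data over $[0,1]^p$. Along the broken locus it comes with a germ of presentation as a gluing of smooth families, in which the inverse neck lengths are smooth non-negative functions. Faces of cubes are cubes. Attaching one cube at an output of another gives a broken cube over the product.

Chains are rational combinations of cubes, modulo $\sigma\circ g=\det(g)\sigma$ for symmetries $g$ of $[0,1]^p$. This makes products strictly associative and graded commutative. For unbroken cubes these chains compute rational homology, by acyclic models.

We tensor each cube with a line of degree $-2$ for each boundary output, a line of degree $-3$ for each interior output, and the dual of the corresponding line for the input. A $p$-cube then has degree $p-N_\tau$. All signs follow the Koszul rule.

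A cube is *regular* if no face of dimension $q$, including the cube itself, carries a possibly broken solution of Fredholm index less than $-q$.

**Lemma 4.1.** *Regularity is an open condition and passes to faces and products. There is a locally constant count $I(\sigma)\in\operatorname{Hom}(V(h),A(h'))$ on regular cubes, of degree $p-N_\tau$. It is the usual count for transverse unbroken cubes, it commutes with the differentials, and it takes attaching to composition.*

*Proof.* Openness follows from compactness, and the statement about products from additivity of the index.

Define $I(\sigma)$ by counting the rigid solutions of a nearby transverse unbroken cube. Join two such cubes by a generic nearby path. The resulting one-dimensional moduli space has no ends over the boundary of $[0,1]^p$, where a solution would have index $-p$ on a face of dimension $p-1$. It has no broken ends, whose main component would have index less than $-p$. So the two counts agree.

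The index is $|x|-\sum|y_j|-N_\tau$, which gives the degree. Compatibility with differentials can be checked on a transverse unbroken cube. Compatibility with attaching can be checked on transverse unbroken cubes glued along long necks. Both are the classical statements. ∎

**Lemma 4.2.** *Under the assumption of Lemma 2.2, let $U$ be an open set of possibly broken data. The regular chains in $U$ compute the rational homology of the unbroken part of $U$.*

*Proof.* Given a regular chain, replace each inverse neck length $\epsilon$ by $\epsilon+s\chi(\epsilon)$, $s\in[0,1]$. Here $\chi\ge0$ is a small function supported near $0$ with $\chi(0)>0$. This homotopy commutes with faces and symmetries, fixes unbroken cubes, and ends at an unbroken chain. By openness it is regular and stays in $U$. So we may discard broken cubes.

Now let an unbroken chain have regular boundary. Represent it by its alternating sum over the symmetries of the cube, so that faces cancel without using any relation. Perturb its finitely many cubes and their faces in order of increasing dimension, leaving the regular ones fixed. It suffices to perturb $F$ on a compact set next to the positive end, where $\beta\ne0$. This is allowed because (2.1) is strict. The result is a regular chain with the same boundary, homotopic to the original one. ∎

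### 4.2. The complex of operations

Let $\mathcal P_\tau(h,h')$ consist of the possibly infinite sums of regular cubes which are bounded by a common $C$ and of which, for each $\delta$, all but finitely many lie in $U_\delta$. In other words,
$$\mathcal P_\tau=\bigcup_C\ \varprojlim_\delta\ C^{\rm reg}_*(\mathcal F_\tau^C)/C^{\rm reg}_*(U_\delta).$$
These complexes are closed under attaching. By Lemma 3.1(c), $I$ is defined on them.

**Proposition 4.3.** *Suppose that $h\prec h'$, or that $h=h'$ and $n\ge2$. For the strip and the cylinder, the homology of $\mathcal P_\tau$ is $\mathbb Q$ in degree $0$. For stable $\tau$,*
$$H_i(\mathcal P_\tau)\cong H_{i+1+\dim\mathcal D_\tau}(\mathcal D_\tau).$$
*In particular, $H_i(\mathcal P_\tau)=0$ for $i\ge0$, and $H_{-1}(\mathcal P_\tau)=0$ unless $\tau$ is basic.*

*Proof.* By Lemma 4.2, the quotient complexes have homology $H_*(\mathcal F^C_\tau,U_\delta)$. By Lemma 2.2, $\pi$ maps these groups onto $H_*(\mathcal E_\tau\times(\Delta,\partial\Delta))$, and the kernel dies on passing from $(C,\delta')$ to $(C',\delta)$. So the kernels contribute to neither $\varprojlim$ nor $\varprojlim^1$ after taking the union over $C$. The Milnor sequence shows that $\pi$ is an isomorphism on the homology of $\mathcal P_\tau$. Now use $N_\tau-(n-1)=\dim\mathcal D_\tau+1$. ∎

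For basic $\tau$, a cycle of degree $-1$ maps under $\pi$ to a multiple of the fundamental class of $\mathcal D_\tau\times(\Delta,\partial\Delta)$. We call this multiple its *multiplicity*.

## 5. Construction and invariance of the DGA

In this section we prove Theorem 1.1.

### 5.1. The differential

Let $\mathfrak g(h,h')$ be the product over $\tau$ of the coinvariants of $\mathcal P_\tau(h,h')$ under relabelling of the interior outputs. Fundamental chains are always divided by $k!$ in this quotient. For $f$ of degree zero we use three operations:

- $f\circ\xi$ attaches $f$ at every output of $\xi$;
- $(f;\eta)\circ\xi$ is the sum of all ways to attach $\eta$ at one output and $f$ at the others;
- $\eta\bullet\xi$ is the sum of all ways to attach $\eta$ at one output and nothing at the others.

Under $I$ these become, respectively, applying an algebra map, a derivation along it, and a derivation.

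A *simplex structure* on $h$ is an element $\mu\in\mathfrak g(h,h)$ of degree $-1$, supported on stable types, with multiplicity one in the basic types and
$$\partial\mu+\mu\bullet\mu=0. \tag{5.1}$$
Let $d$ be the derivation of $A(h)$ given on generators by the Floer differential plus $I(\mu)$. By Lemma 4.1, equation (5.1) gives $d^2=0$.

The differential of [EO] has this form. It is defined by generic symmetric families of data over $\overline{\mathcal D}_\tau\times\mathring\Delta$ with $d_z(F\beta)\le0$. Near the boundary of $\overline{\mathcal D}_\tau$ they are obtained by gluing, and weights multiply under gluing. As $w_j\to0$, the $j$th output lies below a $\delta$-neck with $\delta\to0$. We use no other property of these families.

Choose inductively locally finite fundamental chains $\mu_\tau$ of $\overline{\mathcal D}_\tau\times\mathring\Delta$, in general position, whose boundaries are made of products of the earlier ones. To orient them, note that each output has a position and a weight, which together span the line of Section 4.1. One divides by translations and rescaling of weights, which span the line of the input, and by dilation. The dilation of a cluster is normal to the corresponding face, so (5.1) holds. The multiplicities are one by the neck condition, and $I(\mu)$ counts each rigid solution with weight $1/k!$, as in [EO].

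**Lemma 5.1.** *Every Floer pair has a simplex structure.*

*Proof.* For the disk with one interior output, take $F\beta=H_t\,dt$, where $t\colon S\to S^1$ vanishes on $\partial S$ and extends the coordinates on the ends. Take $J$ generic. For the other basic types use Proposition 4.3.

Suppose that for $N_\sigma<N_\tau$ the chain $\mu_\sigma$ has been chosen and maps to the relative fundamental class of $\overline{\mathcal D}_\sigma\times\Delta$. We may compute weights of broken data as products, since the condition in Lemma 2.1 is convex. Then the cycle $-(\mu\bullet\mu)_\tau$ maps to the fundamental cycle of $\partial\overline{\mathcal D}_\tau\times(\Delta,\partial\Delta)$, which bounds. By Proposition 4.3 it bounds in $\mathcal P_\tau$. Any filling $\mu_\tau$ again maps to the relative fundamental class. ∎

From now on each Floer pair carries a simplex structure.

### 5.2. Continuation maps and homotopies

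Let $\Omega_p$ be the polynomial differential forms on the $p$-simplex, with $q$-forms in degree $-q$. Let $\operatorname{Mor}(h,h')_p$ be the set of degree zero elements $f$ of $\mathfrak g(h,h')$, with coefficients in $\Omega_p$, such that
$$R(f):=\partial f+\mu'\bullet f-f\circ\mu=0$$
and the strip and cylinder components of $f$ have augmentation $1$. Here $\partial$ includes the de Rham differential.

By Lemma 4.1, such an $f$ gives a DGA map $A(h)\to\Omega_p\otimes A(h')$. Attaching defines an associative composition, compatible with composition of these maps. Fundamental chains of the interpolation families of [EO] give vertices of $\operatorname{Mor}$, just as in Section 5.1.

**Theorem 5.2.** *If $h\prec h'$, then $\operatorname{Mor}(h,h')$ is a contractible Kan complex. In particular, continuation maps exist and any two are homotopic.*

*Proof.* For every $f$ of degree zero we have
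$$\partial R(f)+\mu'\bullet R(f)+(f;R(f))\circ\mu=0. \tag{5.2}$$
This follows by expanding, using (5.1), the Leibniz rule, and the identities
$$\mu'\bullet(\mu'\bullet f)=(\mu'\bullet\mu')\bullet f,\qquad \mu'\bullet(f\circ\mu)=(f;\mu'\bullet f)\circ\mu,$$
$$f\circ(\mu\bullet\mu)=(f;f\circ\mu)\circ\mu.$$

We must extend a solution from the boundary of the $p$-simplex to its interior, for each $p\ge0$. Restriction of forms to the boundary is surjective. Its kernel $\Omega_p^\circ$ has homology $\mathbb Q$, in degree $-p$. Choose any extension $f$ with the correct augmentations. Then $R(f)$ has coefficients in $\Omega_p^\circ$.

We correct $f$ by induction on $N_\tau$. Suppose that $R(f)_\sigma=0$ whenever $N_\sigma<N_\tau$. Since $\mu$ and $\mu'$ are supported on stable types, (5.2) shows that $R(f)_\tau$ is a cycle of degree $-1$ in $\Omega_p^\circ\otimes\mathcal P_\tau$. It therefore defines a class in the coinvariants of $H_{p-1}(\mathcal P_\tau)$. This class vanishes in every case:

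- For the strip and the cylinder, the cycle lies in the kernel of the augmentation, which is acyclic.
- For stable $\tau$, the group is zero by Proposition 4.3, unless $p=0$ and $\tau$ is basic.
- For $p=0$ and $\tau$ basic, the class is the multiplicity of $\mu'_\tau$ minus that of $\mu_\tau$.

Subtract a primitive from $f_\tau$. This kills $R(f)_\tau$, keeps the boundary values and augmentations, and otherwise changes $R(f)$ only in types with larger $N$. ∎

**Remark 5.3.** The normalization of $\mu$ in the sphere type follows from those in the two disk types. Indeed, run the induction for $p=0$, leaving the basic sphere type until last among the types with $N\le3$. Equation (5.2), for the disk with two interior outputs, says that its obstruction bounds once it is attached to the basic disk with an interior output. This attaching map is an isomorphism on the first homology of the spaces $\mathcal D$, so the obstruction vanishes.

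Consequently, a solution of (5.1) with multiplicities $\pm1$ becomes a simplex structure after changing the signs of all chords, all orbits, or both. Orientation conventions therefore do not matter.

### 5.3. Direct limits

We regard a DGA together with its central orbit subalgebra as an algebra over a two-colored operad. Over $\mathbb Q$, algebras over a colored operad form a model category whose weak equivalences are the quasi-isomorphisms. For cofibrant $A$, the mapping space is $\operatorname{Hom}(A,\Omega_\bullet\otimes B)$; see [H, §2]. Each $A(h)$ is cofibrant, because $d$ is triangular when orbits precede chords and each kind is ordered by action.

An *increasing sequence* is a sequence $h_1\prec h_2\prec\cdots$ with chosen continuation maps.

**Lemma 5.4.** *Let $(h_i)$ and $(h'_j)$ be increasing sequences such that each $h_i$ precedes some $h'_j$. There is a distinguished homotopy class of DGA maps between their limits. These classes are closed under composition, and for equal sequences the class is the identity.*

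*Proof.* The spaces $M_i=\varinjlim_j\operatorname{Mor}(h_i,h_j')$ form a tower of contractible Kan complexes, so their homotopy limit is contractible. Counting maps it to
$$\operatorname{holim}_i\operatorname{Map}\big(A(h_i),\varinjlim A(h_j')\big),$$
which is the space of maps out of the telescope. Composites of such maps, and the canonical map to the limit, again come from these contractible spaces. ∎

Let $K\subset X$ be compact and $\theta>0$. Choose an increasing sequence that is cofinal among pairs with $H<\theta$ on $K$, and call its limit $A_X(K,\theta)$. By Lemma 5.4 it is well defined up to canonical equivalence. There are restriction maps
$$A_X(K',\theta')\to A_X(K,\theta)\qquad\text{for }K\subset K',\ \theta'\le\theta,$$
which are functorial up to homotopy.

### 5.4. One step and two step Hamiltonians

We now relate these algebras to the Hamiltonians used in [EO].

**Lemma 5.5.** *Let $f\colon A\to B$ be a map of finitely generated DGAs of the above form. Suppose that the generators of both are divided into corresponding ordered blocks, each consisting of chords or of orbits. Suppose that the differentials and $f$ send each block into the span of the corresponding block plus the subalgebra generated by earlier blocks. If $f$ induces a quasi-isomorphism on each block, then it is a quasi-isomorphism. The same holds on the orbit subalgebras and on the quotients by the orbits.*

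*Proof.* Give each block a weight larger than the total weight of every monomial in earlier blocks that occurs in these formulas. Filter by total weight. The associated graded algebras are free on the block complexes, so the Künneth theorem applies. ∎

Let $W=\{r\le1\}$, and let $\theta$ be smaller than every Reeb period. A *one step* Hamiltonian is $C^2$-small on $W$ and is a non-decreasing convex function of $r$ outside, up to a small time dependent perturbation. Its generators of positive action are the high energy ones.

**Lemma 5.6.** *The limit of an increasing sequence of one step Hamiltonians, at most $\theta/2$ on $W$ and with slopes tending to infinity, maps to $A_X(W,\theta)$ by an equivalence.*

*Proof.* For each member $H$ choose a one step $H'\succ H$ of the same slope, close to $\theta$ on $W$, so that the $H'$ form a cofinal sequence. It suffices to show that $A(h)\to A(h')$ is a quasi-isomorphism.

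Join the autonomous parts of $H$ and $H'$ linearly. Along this path, chords and orbits of period $T$ have action $\max_{r\ge1}(rT-H(r))$. This is positive, continuous along the path, and strictly increasing in $T$. Only finitely many periods occur.

Subdivide the path into $\prec$-steps that change actions by much less than their gaps and their minimum. Form blocks by period, with orbits before chords. By Lemma 3.1(b), each step satisfies the triangularity condition of Lemma 5.5. On a block it is the Floer continuation map in an action window whose endpoints are never crossed, hence a quasi-isomorphism. ∎

The direct systems of [EO] satisfy Lemma 5.6 after passing to a subsequence. Thus
$$\mathcal{SC}^+(X,L)\simeq A_X(W,\theta) \tag{5.3}$$
for all choices. The lemma also applies to Hamiltonians that are constant on $\{r\le r_1\}$, $r_1\geq1$. Hence changing the small number $\theta$, or adding a collar to $W$, induces an equivalence. We omit $\theta$ from now on.

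**Lemma 5.7.** *Let $W\subset X$ be a Liouville subdomain with completion $\widehat W$, and let $K\subset W$. There is a canonical equivalence $A_X(K)\simeq A_{\widehat W}(K)$, natural in $K$. It is unchanged if we add $df$ to $\lambda$, where $f$ has compact support and vanishes near $W$ and on $L$.*

*Proof.* The Liouville flow embeds $\widehat W$ in $X$, compatibly with $L$. Its radial coordinate $r_W$ satisfies $r\le c\,r_W$ outside $W$, for some constant $c$. Fix a thin shell just outside $W$. Choose a cofinal sequence on $\widehat W$ whose members equal $ar_W+b$ from the shell on, with $b$ decreasing.

Transfer each member to $X$ as a two step Hamiltonian. Keep it linear up to $r_W=r_1$, then flatten it to a constant, and from $r=cr_1$ on let it grow with slope at most $a/2c$ and close to that value. The new chords and orbits have action at most about
$$r_1(T-a)-b\qquad\text{or}\qquad -ar_1/2-b,$$
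where $T$ is the largest period below $a$. These numbers are negative for large $r_1$. A subsequence is increasing and cofinal in $X$.

Use only data which on the shell have $J$ cylindrical and $F=a(z)r_W+b(z)$, and which satisfy $d_z((F-b)\beta)\le0$ on and outside the shell. This class is closed under gluing and contains the data and deformations of Lemma 2.2. So Lemma 5.1 and Theorem 5.2 hold within it. Its members restrict to data on $\widehat W$.

Let $S'$ be the part of a solution lying outside a regular level of $r_W$ in the shell. As in [AS, Lemma 7.2],
$$E(u|_{S'})\le\int_{\partial S'}\lambda(du-X_F\otimes\beta)\le0,$$
so solutions do not cross the shell. All counts in $X$ and in $\widehat W$ therefore agree.

Any two choices can be compared within the same class of data. By Lemma 5.4, the equivalence is canonical and natural. Adding $df$ changes neither this class nor the actions. ∎

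*Proof of Theorem 1.1.* We have shown that $d^2=0$, and (5.3) gives independence of the auxiliary choices. Let $W_0\subset W_1$ be the domains of $X_0$ and $X_1$. Define $\Phi$ as the composite
$$A_{X_1}(W_1)\to A_{X_1}(W_0)\simeq A_{X_0}(W_0).$$
This is the continuation map from one step to two step Hamiltonians, as in [EO]. Its homotopy class is independent of choices by Lemmas 5.4 and 5.7.

Consider a Weinstein homotopy, with parameter $s$. After an isotopy we may assume that $L$ is constant. The Moser vector field is then tangent to $L$. Its flow gives a fixed $(X,\omega,L)$, moving domains $W_0^s\subset W_1^s$, and forms $\lambda+df_s$, with $f_s$ compactly supported and zero on $L$. The algebras $A_X(K)$ do not involve $f_s$. By Lemma 5.7, the map $\Phi^s$ is the restriction $A_X(W_1^s)\to A_X(W_0^s)$.

Subdivide the homotopy finely, perturbing the intermediate boundaries to be nondegenerate. For consecutive values $s,s'$ and for either domain, there are successive collar enlargements with
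$$W^s\subset W^{s'}_{+}\subset W^s_{++}\subset W^{s'}_{+++}.$$
Both twofold restrictions are equivalences by Lemmas 5.6 and 5.7, so all three restrictions are equivalences. They commute with restriction from $W_1$ to $W_0$. Thus the homotopy induces equivalences of the sources and of the targets that intertwine the cobordism maps. If it is constant near $W_0$, the equivalence of targets is the identity by the last statement of Lemma 5.7.

Applying the same argument to a single domain gives invariance of $\mathcal{SC}^+(X,L)$ under Weinstein homotopy. ∎

## 6. Comparison with contact homology

In this section we derive Theorem 1.2 from Theorem 5.2 by admitting the zero Hamiltonian as a source.

### 6.1. The zero Hamiltonian

The algebra $\mathcal A(Y,\Lambda)$ is generated by Reeb chords and by two decorated copies of each Reeb orbit. Its differential counts anchored Morse–Bott buildings [EO, §6.1]. Let $\mathcal A^{<T_0}$ be the subalgebra on generators of period less than $T_0$, and let $h$ have slope at least $T_0$.

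An end labelled $0$ has $\beta=0$, $F=0$, and the almost complex structure used for $\mathcal A(Y,\Lambda)$. Data from $0$ to $0$ are just points of $\mathcal E_\tau$. At ends labelled $0$, attaching means gluing with neck length zero.

Data from $0$ to $h$ are defined as in Section 2.2. To be bounded by $C$, such a datum must in addition admit a probability density $\nu\le C$ on the unit disk or half-disk with
$$-d\beta\ge\nu,\qquad-d(a\beta)\ge T_0\nu. \tag{6.1}$$
For broken data we impose this on the top component.

Lemmas 2.1 and 2.2 hold for these data. Short curves enclose $\nu$-mass less than $\frac12$, so Stokes' theorem again bounds $\sum\varphi_j$ from below, now by a constant depending on $C$. In the definition of $\sigma_\delta$, switch off $\beta$ and then $F$ in the positive end. Condition (6.1) survives each step of the deformation, with a larger bound. So Proposition 4.3 holds for $\mathcal P_\tau(0,h)$, where we now allow all cubes.

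**Hypothesis 6.1.** Consider solutions whose input is a Reeb chord or decorated orbit, over cubes of data from $0$ to $h$ in which necks labelled $0$ may have infinite length. We assume that these spaces are compactified by anchored Morse–Bott buildings, as in symplectic field theory, and that rigid buildings have coherently signed rational counts with the following properties.

1. Counts are additive under subdivision and agree with the usual counts where transversality holds.
2. The codimension one strata of a one-dimensional space have total count zero, two-level strata being counted as products.
3. Curves in the symplectization, counted over a fundamental chain of $\overline{\mathcal D}_\tau$, give the corresponding part of the differential of $\mathcal A(Y,\Lambda)$.

The next lemma determines which strata occur.

**Lemma 6.2.** *Let $u$ be a solution with input of period $T<T_0$.*

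*(a) If the datum is linear for $r\ge r_0$, then the energy of $u$ in $\{r\le r_0\}$, plus $\sum\mathfrak a(y_j)$, is at most $r_0T+\int_S\max d_z(F\beta)$.*

*(b) Suppose the datum is obtained by attaching data bounded by $C$ below a datum from $0$ to $0$. Then $r\circ u$ is bounded on the attached pieces, in terms of $C$ and $T_0$ only.*

*Proof.* For (a), replace $r$ by $\min(r,r_0)$ in $\lambda$ and $F$, and apply Stokes' theorem. The integrand on $\{r\ge r_0\}$ becomes $r_0u^*d\alpha\ge0$.

For (b), use the coordinate in which a given piece fills the unit disk or half-disk. Let $\Theta$ be the logarithmic potential of $T_0\nu$, with Neumann boundary condition. Since $\nu\le C$, it is uniformly bounded on the unit disk and bounded below everywhere. It grows like $T_0s$ at the input.

By (3.1) and (6.1), $\log r\circ u-\Theta$ is subharmonic where $r\circ u\ge C$. It tends to $-\infty$ at the input because $T<T_0$. The maximum principle gives the bound. ∎

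In particular, the proof of Lemma 3.1(c) applies to $\delta$-necks in the attached pieces.

### 6.2. Trees with edge lengths

Let $0'$ be a second copy of $0$, for which the lines of Section 4.1 have degrees $-1$ and $-2$. There is $\kappa\in\mathfrak g(0',0')$ of degree $-1$, finite in each type and supported on stable types, with
$$\partial\kappa+\kappa\bullet\kappa=0.$$
We choose it so that the sum over all trees, with $\kappa$ at the vertices and $[0,\infty]$ on the inner edges, is a fundamental chain of $\overline{\mathcal D}_\tau$.

To construct $\kappa$, start with fundamental cycles in the basic types. Given the lower terms, the trees with at least two vertices form a homology from $-(\kappa\bullet\kappa)_\tau$ to the fundamental cycle of $\partial\overline{\mathcal D}_\tau$. So this cycle bounds in $\mathcal E_\tau$, and any filling will do.

Let $\zeta\in\mathfrak g(0',0)$ be the sum of the strip and the cylinder of length zero. It has degree $-1$, and attaching to it is invertible. Let $\iota\in\mathfrak g(0',0)$ be the family of strips and cylinders of all lengths in $[0,\infty)$, oriented so that $\partial\iota=\zeta$. Define $e,\mu_0\in\mathfrak g(0,0)$ recursively by
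$$e\circ\zeta=\zeta+(e\circ\iota)\circ\kappa,\qquad \mu_0\circ\zeta=-(e\circ\iota;\zeta)\circ\kappa.$$
Thus $e$ is the identity plus a sum over trees, with a free length on every inner edge and output. In $\mu_0$, one output of the root vertex has length zero. Hence attaching bounded data below $\mu_0$ gives bounded data.

**Lemma 6.3.** *We have $\partial e+\mu_0\bullet e=0$ and $\partial\mu_0+\mu_0\bullet\mu_0=0$.*

*Proof.* Put $D=\partial+\mu_0\bullet$ and $g=e\circ\iota$. Then $Dg=(De)\circ\iota+e\circ\zeta$, and therefore
$$D(g\circ\kappa)=(g;Dg-g\circ\kappa)\circ\kappa=(g;(De)\circ\iota+\zeta)\circ\kappa.$$
Adding $D\zeta=\mu_0\circ\zeta$ gives
$$(De)\circ\zeta=(g;(De)\circ\iota)\circ\kappa.$$
Induction on $N_\tau$ yields $De=0$. Then $0=D^2e=(\partial\mu_0+\mu_0\bullet\mu_0)\bullet e$, and $e$ is the identity plus higher terms. ∎

The multiplicities of $\mu_0$ are $\pm1$. With two outputs, for example, the two half-lines on which one length vanishes join to form the $1$-simplex. After the sign changes of Remark 5.3, the proof of Theorem 5.2 applies to $(\mu_0,\mu)$. So $\operatorname{Mor}(0,h)$ is contractible. For $f$ in this space, Lemma 6.3 gives
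$$\partial(f\circ e)+\mu\bullet(f\circ e)=f\circ(\partial e+\mu_0\bullet e)=0. \tag{6.2}$$

### 6.3. The quasi-isomorphism

*Proof of Theorem 1.2.* Close the half-lines of $e$ to intervals $[0,\infty]$. Let $\Psi_f$ be the algebra map on $\mathcal A^{<T_0}$ that counts rigid buildings over $f\circ e$. By Lemma 6.2 the count is finite.

We first show that $\Psi_f$ is a chain map. By (6.2), the finite faces and the Hamiltonian breakings together contribute $d\Psi_f$. It remains to consider breaking along ends and necks labelled $0$.

A node cannot form there, since the part below it would have input of action zero and outputs of positive action. So such a neck breaks at a Reeb chord or orbit, and the component above it lies in the symplectization. By Lemma 6.2(b), that component contains no piece of $f$. Hence all of its outputs are broken at Reeb chords and orbits.

In codimension one there is a single symplectization level. Its domain is a strip, a cylinder, or a tree of $\kappa$-vertices with free inner lengths. These trees form a fundamental chain of $\overline{\mathcal D}_\tau$. By the recursion defining $e$, a full copy of $f\circ e$ hangs below each output. The lengths of the broken necks are independent parameters, so this is ordinary gluing in symplectic field theory. By Hypothesis 6.1, these strata contribute $\Psi_fd$.

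The same argument applies with coefficients in $\Omega_p$ and is compatible with continuation. The proof of Lemma 5.4 therefore gives a map $\Psi$ from $\mathcal A(Y,\Lambda)=\bigcup\mathcal A^{<T_0}$ to $\mathcal{SC}^+(X,L)$. Maps and homotopies preserve the orbit subalgebras and the ideals generated by orbits. So it suffices to prove the three quasi-isomorphism statements for one choice of $f$ at each stage of a cofinal sequence.

Let $\theta$ be less than a third of the smallest period. Take $H$ one step, of slope $T_0$, very close to $\theta$ on $W$, and linear for $r\ge r_0$ with $r_0$ very close to $1$. A generator $y$ of period $T_y$ then has action very close to $T_y-\theta$. Choose $f$ among the data that are linear for $r\ge r_0$. For its strip and cylinder components take $F\beta=\chi(s)H_t\,dt$, where $\chi$ decreases from $1$ to $0$.

Apply Lemma 6.2(a) to an input of period $T$. With two or more outputs, each output has period less than $T$. For the strip and the cylinder, the integral in Lemma 6.2(a) is close to $-\theta$, so $T_y\le T$. Thus $\Psi_f$ is triangular for blocks formed by period, with orbits before chords.

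The diagonal blocks belong to the linear theory. For autonomous $H$, a strip or cylinder with $T_y=T$ has small energy, stays in the collar, and has zero $d\alpha$-area. It therefore lies over the Reeb chord or orbit. Its height $\rho=\log r$ solves
$$\rho'=T-\chi(s)H'(e^\rho),$$
and exactly one solution has the required limit at the output. These solutions are regular, as in [BO1]. The Morse–Bott correspondence [BO2, Theorem 3.7] identifies the two decorations of an orbit with the two generators of the time dependent perturbation. So the diagonal entries are $\pm1$, and Lemma 5.5 completes the proof. ∎
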